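# Few private points suffice: a short proof of the Aurzada–Lifshits theorems on random pictures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aurzada and Lifshits estimated the probability that many balls are needed to redraw a Boolean model in the unit cube, and deduced bounds on its quantization error. We give a short, elementary proof of their three large deviation theorems. One greedy selection and a union bound replace their separate upper-bound arguments. The same proof closes the gaps between their tail exponents for the $\ell_1$, $\ell_2$ and $\ell_\infty$ norms. We also derive the corresponding quantization theorems.

## 1. Results

Fix a norm $\|\cdot\|$ on $\mathbb R^d$, with closed balls $B(x,r)$, and let $Q=[0,1]^d$. Let the $\xi_i$ be uniform in $Q$, let the $R_i$ be copies of a positive random variable $R$, and let $N$ be Poisson with mean $\lambda>0$, all independent. The *random picture* is
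$$S=Q\cap\bigcup_{i\le N}B(\xi_i,R_i).$$
Let $K$ be the least number of these balls that produce the same picture. The quantization error in the Hausdorff distance $d_H$ is
$$D(L)=\inf_{|\mathcal C|\le e^L}\ \mathbb E\min_{A\in\mathcal C}d_H(S,A),$$
where $\mathcal C$ ranges over families of closed sets. For the empty picture we put $K=0$ and $d_H(\emptyset,\emptyset)=0$.

There are two cases.

- **(C)** $d\ge2$ and $R$ is a constant in $(0,1)$. Put $\alpha=\infty$ and $s=d$.
- **(D)** $d\ge1$ and $R$ has a density $p$ with $p(t)\asymp t^{\alpha-1}$ as $t\downarrow0$, where $\alpha>0$. Put $s=d+1$.

Thus $s$ is the number of random parameters of a ball.

### Previous results

The quantization problem was posed by Vormoor [V], who obtained bounds for $\alpha=1$. The best results and simplest proofs I know are those of Aurzada and Lifshits [AL]. Their Theorems 1–3 give the following asymptotic bounds on $-\log\mathbb P[K\ge n]/(n\log n)$.

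| Setting | Exponent in [AL] |
|---|---|
| (D), $d=1$ | $1+\alpha$ |
| (C), $\ell_1$ | $1+\frac1{d-1}$ |
| (C), $\ell_2$ | between $1+\frac1{d-1}$ and $1+\frac2{d-1}$ |
| (C), $\ell_\infty$ | at most $1+\frac1{d-1}$ |
| (D), $p$ bounded, any norm | between $1+\frac{\min(\alpha,1)}d$ and $1+\frac\alpha d$ |
| (D), $p$ bounded, $\ell_q$ with $q=1,2$ | also at most $1+\frac q{d-1}$ |

### What is proved here

Let $\kappa=2$ for the Euclidean norm and $\kappa=1$ for every other norm. With the convention $\kappa/0=\infty$, put
$$\gamma=\min\Big\{\frac\alpha d,\ \frac\kappa{d-1}\Big\}.$$

**Theorem 1.** Assume (C) or (D), and let $n\to\infty$.

(a) For every norm,
$$\mathbb P[K\ge n]\le\exp\big(-(1+\gamma)\,n\log n+O(n\log\log n)\big).$$

(b) In case (D), for every norm,
$$\mathbb P[K\ge n]\ge\exp\big(-(1+\tfrac\alpha d)\,n\log n-O(n)\big).$$

(c) For $d\ge2$ and the norms $\ell_1,\ell_2,\ell_\infty$,
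$$\mathbb P[K\ge n]\ge\exp\big(-(1+\tfrac\kappa{d-1})\,n\log n-O(n)\big).$$

This contains every entry of the table, without assuming that $p$ is bounded. It also shows that **the exponent is exactly $1+\gamma$ for all three norms, in both cases and for every $\alpha$**.

**Theorem 2.** Assume (C) or (D), put $F(a)=\sqrt{(2a/s)L\log L}$, and let $L\to\infty$.

(a) For every norm, $-\log D(L)\ge(1+o(1))F(1+\gamma)$.

(b) In case (D), for every norm, $-\log D(L)\le(1+o(1))F(1+\alpha/d)$.

(c) In case (C), for $\ell_1,\ell_2,\ell_\infty$, we have $-\log D(L)\sim F(1+\gamma)$.

This contains Theorems 6 and 7 of [AL], and the proof of (a) also gives their Corollary 5. For Euclidean balls of constant radius, they placed the constant under the square root between $\frac2{d-1}$ and $\frac{4(d+1)}{d(d-1)}$. By (c) it equals $\frac{2(d+1)}{d(d-1)}$. In case (D) with $d\ge2$, their version of (a) has $\min(\alpha,1)/d$ in place of $\gamma$.

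We do not treat the finite-dimensional case of constant radius on the line, where $K$ is bounded (their Theorem 4).

### What is simpler

In [AL], the tail upper bounds come from three separate arguments:

- a length count for $d=1$;
- an insertion–deletion algorithm for densities, analysed through a filtration and exponential moments;
- for constant radii, a classification of balls by direction, with one geometric lemma for each norm.

Section 3 replaces all three by one argument. Section 4 reduces their five lower-bound constructions to two and removes their auxiliary lemma on densities. Section 5 needs no Tauberian theorem. No result from the literature is used as a black box.

The following ideas are borrowed. Private points, union bounds over discretized regions, the two kinds of lower-bound configuration and the outline of the coding argument appear in [AL]. Lemma 4 is a classical type of estimate for parallel sets (see [K], [N]). The Euclidean step in Lemma 5 adapts devices of Dudley [D] and Minty [M].

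Throughout, $c$, $C$ and implied constants are positive and depend only on the model. We write $|w|$ for the Euclidean length of a vector, $\Delta$ for the $\|\cdot\|$-diameter of $Q$, and $\operatorname{dist}(x,\emptyset)=\infty$.

## 2. Removing the Poisson variable

A *private point* of a ball in a family is a point of $Q$ that lies in this ball and in no other. The family is *irredundant* if every ball has a private point. Let $q_n$ be the probability that $n$ independent random balls are irredundant.

**Lemma 3.** $\mathbb P[K\ge n]\le\lambda^nq_n/n!$.

*Proof.* A smallest family producing $S$ is irredundant, and so are its subfamilies. Hence $K\ge n$ implies that some $n$ of the $N$ balls are irredundant. The expected number of such subfamilies is $\mathbb E\binom Nn\,q_n=\lambda^nq_n/n!$. ∎

**Remark (not needed below).** Two of the original upper bounds already follow in a few lines.

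*Theorem 3 of [AL].* Suppose that $R$ falls in any interval of length $t$ with probability at most $Ct^\beta$. A bounded density gives $\beta=1$. Cut $Q$ into $m\asymp n/\log n$ equal cubes. In an irredundant family no ball contains another, so balls centred in the same cube have radii within $\Delta m^{-1/d}$ of each other. Conditioning on all centres and on the first radius in each occupied cube gives
$$q_n\le(Cm^{-\beta/d})^{n-m}=n^{-(\beta/d+o(1))n}.$$

*Theorem 1 of [AL].* Among three intervals with a common point, one is covered by the other two. So for $d=1$, irredundance forces $\sum_i\min(R_i,1)\le2$. Markov's inequality gives
$$q_n\le e^{2n}\big(\mathbb Ee^{-n\min(R,1)}\big)^n\le(Cn^{-\alpha})^n.$$

## 3. The upper bound

Replacing $R$ by $\min(R,\Delta)$ changes neither $S$ nor $K$, so assume $R\le\Delta$. We use only the following consequences of the definition of $\gamma$:
$$\mathbb P[R\le t]\le Ct^{\gamma d}\quad(t>0),\qquad\qquad\gamma(d-1)\le\kappa.\tag{1}$$

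A random ball is unlikely to nearly touch a given finite set (Lemma 4). On the other hand, almost all balls of an irredundant family nearly touch one small set (Lemma 5). A union bound over small sets will finish the proof.

**Lemma 4.** For finite $Y\subset Q$, $0<t\le\Delta$ and $0<\sigma\le1$,
$$\operatorname{vol}\{x\in\mathbb R^d:\ |\operatorname{dist}(x,Y)-t|\le\sigma t\}\le C\sigma .$$

*Proof.* Assign each $x$ to its nearest point $y\in Y$, breaking ties by a fixed order. The cell of $y$ is star-shaped about $y$, because for $x'\in[y,x]$ and $y'\in Y$ the triangle inequality gives
$$\|x'-y'\|-\|x'-y\|\ge\|x-y'\|-\|x-y\|.$$
Let $V(r)=\operatorname{vol}\{x:\operatorname{dist}(x,Y)\le r\}$. Shrinking each cell towards its own point shows that $V(\theta r)\ge\theta^dV(r)$ for $0\le\theta\le1$. Take $\theta=\frac{1-\sigma}{1+\sigma}$. Since spheres have volume zero, the volume in question is
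$$V((1+\sigma)t)-V((1-\sigma)t)\le(1-\theta^d)V(2\Delta)\le C\sigma.\qquad∎$$

**Lemma 5.** Let $0<\rho\le\Delta$ and $0<\eta\le1$. For every finite irredundant family of balls $B(x_i,r_i)$ with all $r_i\ge\rho$, there is a set $Y\subset Q$ with
$$|Y|\le C\rho^{-d}\eta^{-(d-1)/\kappa}$$
such that all but $|Y|$ of the balls satisfy $r_i<\operatorname{dist}(x_i,Y)\le r_i+\eta\rho$.

*Proof.* Choose a private point $y_i$ of each ball. Go through the indices in order, and select $i$ if $B(x_i,r_i+\eta\rho)$ contains no $y_j$ with $j$ already selected. Let $Y$ consist of the selected $y_i$. Every unselected ball satisfies the required inequalities, so it remains to bound $|Y|$.

Put $t=\rho/4$, and write $x_i=y_i+l_iu_i$ with $\|u_i\|=1$ and $0\le l_i\le r_i$. For $0\le\tau\le2t$, the point $y_i+\tau u_i$ is at distance $|l_i-\tau|\le r_i-\tau$ from $x_i$. Hence, for distinct selected $i$ and $j$,
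$$\|y_i+\tau u_i-y_j\|>\begin{cases}\tau&\text{always},\\ \tau+\eta\rho&\text{if }j<i.\end{cases}\tag{2}$$

For selected $i$, put $z_i=y_i+tu_i$. By (2), $\operatorname{dist}(z_i,Y)=t$, and for selected $j<i$,
$$\|z_i-z_j\|\ge\|z_i-y_j\|-t>\eta t.$$
For the Euclidean norm we can do better. The point $z_i$ is the midpoint of $y_i$ and $a_i=y_i+2tu_i$. So the inequality $|(a+b)/2|^2\ge\langle a,b\rangle$ and (2) give
$$|z_i-z_j|^2\ge\langle a_i-a_j,\,y_i-y_j\rangle=\tfrac12\big(|a_i-y_j|^2+|a_j-y_i|^2\big)-4t^2>2t\eta\rho\ge\eta t^2 .$$

In either case, with $\sigma=\eta^{1/\kappa}$, the balls $B(z_i,\sigma t/2)$ are disjoint. They lie in the set of Lemma 4, so $|Y|(\sigma t)^d\le C\sigma$. ∎

**Proof of Theorem 1(a).** Let $m=n/\log^2n$. The *scales* are the $O(\log n)$ numbers $\rho=2^km^{-1/d}\le\Delta$, where $k=0,1,\dots$. Put $\eta_\rho=(m\rho^d)^{-\gamma}\le1$. Fix a grid $G\subset Q$ of $n^{O(1)}$ points such that every point of $Q$ is within $\frac12\min_\rho\eta_\rho\rho$ of $G$.

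Take an irredundant family of $n$ balls. For each scale $\rho$, apply Lemma 5 with $\eta=\eta_\rho/2$ to the balls with radii in $[\rho,2\rho)$. By (1), the resulting set has size at most
$$C\rho^{-d}(m\rho^d)^{\gamma(d-1)/\kappa}\le C_0m.$$
Round it to a set $Y_\rho\subset G$. All but $C_0m$ of the balls $B(x,r)$ with $r\in[\rho,2\rho)$ then satisfy
$$|\operatorname{dist}(x,Y_\rho)-r|\le\eta_\rho r.\tag{3}$$

A *template* is a list $(Y_\rho)$ of subsets of $G$, each of size at most $C_0m$. There are at most $(|G|+1)^{O(m\log n)}=e^{O(n)}$ templates. A ball $B(x,r)$ *fits* a template if $r<m^{-1/d}$, or if (3) holds for the scale with $r\in[\rho,2\rho)$. We have shown that, in an irredundant family, all but $O(m\log n)=O(n/\log n)$ balls fit a common template.

Now fix a template. By Lemma 4, applied conditionally on $R$, and by (1), a random ball fits it with probability at most
$$\mathbb P[R<m^{-1/d}]+\sum_\rho C\eta_\rho\,\mathbb P[R<2\rho]\le Cm^{-\gamma}\log n.$$
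A union bound over templates and over sets of exceptional indices gives
$$q_n\le e^{O(n)}\,2^n\,(Cm^{-\gamma}\log n)^{\,n-O(n/\log n)}=\exp\big(-\gamma n\log n+O(n\log\log n)\big).$$
Lemma 3 completes the proof. ∎

## 4. The lower bounds

Let $\mu$ be the law of $(\xi_1,R_1)$. For a suitable $a$, we construct disjoint sets $T_1,\dots,T_n$ of centre–radius pairs with two properties: $\mu(T_i)\ge cn^{-a}$, and any choice of one ball $B_i$ from each $T_i$ is irredundant.

Let $E_n$ be the event that $N=n$ and each $T_i$ contains exactly one of the random balls. Then
$$\mathbb P[K\ge n]\ge\mathbb P[E_n]=e^{-\lambda}\lambda^n\prod_i\mu(T_i)\ge\exp(-an\log n-O(n)).\tag{4}$$

**Proof of Theorem 1(b): small balls.** For $h=cn^{-1/d}$ with $c$ small, choose disjoint balls $B(p_i,3h)\subset Q$, $i\le n$. Put
$$T_i=B(p_i,h)\times[h/2,h].$$
The balls $B_i\subset B(p_i,2h)$ are disjoint, and $\mu(T_i)\ge ch^{d+\alpha}$. So (4) holds with $a=1+\alpha/d$. ∎

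**Proof of Theorem 1(c): tips near a hyperplane.** Let $v=e_d$ for $\ell_1$ and $\ell_2$, and let $v=(1,\dots,1)$ for $\ell_\infty$. Call $y=x+rv$ the *tip* of $B(x,r)$. If $r\le1$, then
$$\|y-z\|^\kappa\le2\langle y-z,v\rangle\qquad\text{for all }z\in B(x,r).\tag{5}$$
Indeed, $w=y-z$ satisfies $\|rv-w\|\le r$. For $\ell_1$ this gives $\sum_{k<d}|w_k|\le w_d$. For $\ell_2$ it gives $|w|^2\le2rw_d$. For $\ell_\infty$ it gives $w_k\ge0$ for all $k$. Each of these implies (5).

Fix $r_0<1$ with $\mathbb P[R\le r_0]>0$, and put $U=(r_0,1)^d$. For $h=cn^{-1/(d-1)}$ with $c$ small, choose points $p_1,\dots,p_n$ on a hyperplane orthogonal to $v$, at mutual distances at least $20h$ and with $B(p_i,9h)\subset U$. Define the height $\phi(z)=\langle z-p_1,v\rangle$. Let $T_i$ consist of the balls of radius at most $r_0$ whose tip $y$ satisfies
$$\|y-p_i\|\le h,\qquad|\phi(y)|\le h^\kappa.$$
Given $R=r\le r_0$, the tip is uniform on $Q+rv\supset U$. Hence $\mu(T_i)\ge ch^{d-1+\kappa}$.

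By (5),
$$z\in B_i\ \text{ and }\ \phi(z)\ge-3h^\kappa\quad\Longrightarrow\quad\|z-p_i\|\le9h.\tag{6}$$
The balls $B(p_i,9h)$ are disjoint, so the tip of each $B_i$ is a private point. Thus (4) holds with $a=1+\kappa/(d-1)$. ∎

This completes the proof of Theorem 1.

## 5. Quantization

The *parameter* of a ball is its centre in case (C), and its centre and radius in case (D). It ranges over a bounded box in $\mathbb R^s$.

**Proof of Theorem 2(a).** For $x,x'\in Q$,
$$d_H\big(B(x,r)\cap Q,\ B(x',r')\cap Q\big)\le\|x-x'\|+|r-r'|.$$
To see this, move a point of either set straight towards the other centre. It stays in $Q$ by convexity.

For each $1\le k\le\sqrt L$, take a grid of at most $e^{L/k-1}$ parameters with mesh at most $Ce^{-L/(sk)}$. The codebook consists of $\emptyset$ and, for each $k$, all pictures made of $k$ balls from the $k$-th grid. Its size is at most $1+\sum_{k\ge1}e^{L-k}\le e^L$ for large $L$. Rounding a smallest representation of $S$ gives
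$$D(L)\le C\sum_{1\le k\le\sqrt L}\mathbb P[K\ge k]\,e^{-L/(sk)}+\Delta\,\mathbb P[K>\sqrt L].$$
The terms with $k\le\sqrt L/\log L$ are $O(e^{-c\sqrt L\log L})$. By Theorem 1(a), so is the last term. These are negligible.

For the remaining $k$, we have $\log k\sim\frac12\log L$ uniformly. By Theorem 1(a) and the arithmetic–geometric mean inequality, each remaining term is at most
$$\exp\Big(-\frac{1+\gamma+o(1)}2\,k\log L-\frac L{sk}\Big)\le\exp\big(-(1+o(1))F(1+\gamma)\big).$$
There are at most $\sqrt L$ terms, so (a) follows. ∎

This proof uses only (1). It therefore applies under the one-sided assumption $p(t)\le Ct^{\alpha-1}$ near zero, as in Corollary 5 of [AL].

For the converse we use the event $E_n$, built from small balls in case (D) and from tips in case (C). On this event the picture determines the parameters stably.

**Lemma 6.** There is a constant $b$ such that the following holds for large $n$. If two configurations $B_i,B_i'\in T_i$ ($i\le n$) have pictures with $d_H(S,S')\le\delta\le n^{-b}$, then the parameters of $B_i$ and $B_i'$ differ by at most $n^b\delta$ for every $i$.

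*Proof. Case (D).* Let $\delta\le h$, and write $B_i=B(x,r)$ and $B_i'=B(x',r')$. A point of $S'$ within $\delta$ of $B_i$ lies in $B(p_i,3h)$, hence in $B_i'$. So $B_i\subset B(x',r'+\delta)$, which means $\|x-x'\|+r-r'\le\delta$. By symmetry, $\|x-x'\|+|r-r'|\le\delta$.

*Case (C).* Let $\delta\le h^\kappa/d$, and write $B_i=B_i'+w$. We may assume $w\ne0$ and, by symmetry, $\langle w,v\rangle\ge0$. Put
$$\tau=\frac{h^\kappa}{2\sqrt d},\qquad u=v+\tau\frac w{|w|},$$
and let $z$ maximize $\langle\cdot,u\rangle$ on $B_i$. Comparing $z$ with the tip $y$ gives $\phi(z)\ge\phi(y)-\tau|z-y|\ge-2h^\kappa$. By (6), $z\in B(p_i,9h)\subset Q$, so $z\in S$.

Choose $z'\in S'$ with $\|z-z'\|\le\delta$. Then $\phi(z')\ge-3h^\kappa$ and $\|z'-p_i\|\le10h$, so (6) forces $z'\in B_i'$. Thus $z'+w\in B_i$, and the maximality of $z$ yields
$$\tau|w|\le\langle w,u\rangle\le\langle z-z',u\rangle\le C\delta.$$

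In both cases $1/h=n^{O(1)}$, which proves the lemma. ∎

**Proof of Theorem 2(b) and (c).** Let $a$ be the exponent in (4). Given $E_n$, the parameters of $B_1,\dots,B_n$ are independent, with laws given by $\mu(\cdot\mid T_i)$. Their densities on $\mathbb R^s$ are at most $n^{O(1)}$.

Any two pictures within $\delta$ of a fixed set $A$ are within $2\delta$ of each other. If $2\delta\le n^{-b}$, Lemma 6 therefore confines each parameter of such a picture to a fixed set of diameter at most $2n^b\delta$. Hence there is a constant $b'$ such that, for every $A$,
$$\mathbb P[d_H(S,A)\le\delta\mid E_n]\le(n^{b'}\delta)^{sn}\qquad(0<\delta\le n^{-b'}).$$

Take $\delta=n^{-b'}e^{-(L+1)/(sn)}$. Given $E_n$, a codebook of size at most $e^L$ comes within $\delta$ of $S$ with probability at most $1/e$. By (4),
$$D(L)\ge\tfrac12\,\delta\,\mathbb P[E_n]\ge\exp\Big(-an\log n-\frac{L+1}{sn}-O(n)\Big).$$
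Choosing $n=\big\lceil\sqrt{2L/(as\log L)}\,\big\rceil$ gives $-\log D(L)\le(1+o(1))F(a)$.

In case (D), $a=1+\alpha/d$, which proves (b). In case (C), $a=1+\gamma$, which together with (a) proves (c). ∎
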